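\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}{p_\star}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\crad}{crad}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}

\title{Perimeter and M\"obius energy in the tail expansion\\ of Gaussian multiplicative chaos}
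\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the second and third terms in the tail expansion of the Gaussian multiplicative chaos (GMC) of the 2d GFF on the unit disk, for every $\gamma\in(0,2)$. The first term, due to Rhodes and Vargas, is proportional to the area of the set. The second is a strictly negative multiple of its perimeter. This determines the optimal error exponent in the Rhodes--Vargas theorem, which they left open. The third term is nonlocal and fully explicit: it is the Liouville reflection coefficient times a combination of the M\"obius energy and the Euler characteristic of the set. We also obtain the perimeter term in all dimensions $d\geq2$ for a general class of log-correlated fields, refining the first order asymptotics of Wong.
\end{abstract}

\noindent\emph{MSC:} 60G57. \emph{Keywords:} Gaussian multiplicative chaos, tail expansion, reflection coefficient, M\"obius energy.

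\tableofcontents

\section{Introduction}

Gaussian multiplicative chaos (GMC), constructed by Kahane \cite{Kah}, is the basic example of a multifractal random measure, and it is the volume form of Liouville quantum gravity. It is written formally as
\begin{equation}\label{defchaos}
M_\gamma(dx)=e^{\gamma X(x)-\frac{\gamma^2}{2}\E[X(x)^2]}dx,
\end{equation}
where $X$ is a centered Gaussian field on an open subset of $\R^d$ with covariance
\begin{equation}\label{defkernel}
K(x,x')=\ln\frac1{|x-x'|}+f(x,x')
\end{equation}
and $f$ is a regular function. We refer to \cite{Ber,review} for the construction. Throughout, $0<\gamma^2<2d$, and we set
\begin{equation}\label{defxi}
m=\frac{2d}{\gamma^2},\qquad Q=\frac\gamma2+\frac d\gamma,\qquad \xi(p)=\frac{\gamma^2}{2}\,p\,(m+1-p),\qquad \ps=\frac{Q+\sqrt{Q^2-2(d-1)}}{\gamma}.
\end{equation}
The function $\xi$ is the usual multifractal exponent. One has $1<m<\ps<m+1$ and
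$$\xi(m)=d,\qquad\xi(\ps)=d-1,\qquad\xi(m+1)=0.$$

The mass of a bounded nonempty open set $\cO$ has a finite moment of order $p$ exactly when $p<m$, which suggests a tail of order $t^{-m}$. Barral and Jin \cite{BJ} confirmed this for $d=1$ and $f=0$. For $d=2$, $f=0$ and any open subset $\cO$ of the unit disk with $C^1$ boundary, Rhodes and Vargas \cite{RV} proved that
\begin{equation}\label{RVthm}
\P(M_\gamma(\cO)>t)=c_0|\cO|\,t^{-m}+o(t^{-m-\delta})\qquad\text{for all }\ \delta<\frac{\ps-m}{\ps+1},
\end{equation}
with the explicit constant $c_0$ recalled below (their $p_0$ is our $\ps-1$). They left open the optimal range of $\delta$. Wong \cite{Wong} then established the leading term, with error $o(t^{-m})$, in all dimensions and for general kernels, and treated critical chaos in \cite{Wongcrit}. Huang and Liu \cite{HL} found the leading term for the bulk measure of boundary Liouville theory, where the field itself is singular along the boundary. For the circle and the interval the whole law of the total mass is known \cite{Remy,RZ}. In dimension $d\geq2$ we know of no earlier result identifying any term after the first.

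Our aim is to identify the next terms. We study the poles of $p\mapsto\E[M_\gamma(\cO)^p]$ by means of two exact formulas. The first iterates the localization trick of \cite{RV} and yields the second term. The second comes from translating and dilating $\cO$, in the manner of the Rellich--Pohozaev identity, and yields the third term.

Several tools are borrowed. Bounds for colliding singularities, the subtraction of reflection terms in order to cross a pole, and M\"obius covariance all come from the probabilistic approach to Liouville theory \cite{DKRV,KRV1,KRV}; we prove the versions that we need. Gaussian interpolation was first applied to GMC tails in \cite{Wong}. The comparison of two adjacent cubes in subsection \ref{sub:sign} is modelled on the constant of \cite{BJ}.

\subsection{The reflection coefficient and the M\"obius energy}

Let $d=2$, so that $m=4/\gamma^2$. By \cite{RV}, the constant in \eqref{RVthm} is a multiple of the unit volume Liouville reflection coefficient $\bar R(\gamma)$, which was computed in \cite{KRV}. After simplification,
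\begin{equation}\label{c0explicit}
c_0=\frac{m-1}{m}\bar R(\gamma)=\frac{\pi^{m-1}}{\Gamma(m)}\Big(\frac{\Gamma(1/m)}{\Gamma(1-1/m)}\Big)^m .
\end{equation}
This value is the only thing we take from \eqref{RVthm}.

The other quantity we need is geometric. Let $\cO\subset\C$ be bounded and open with $C^2$ boundary, outer unit normal $n$ and length element $dS$. Its \emph{M\"obius energy} is
\begin{equation}\label{defenergy}
\cE(\cO)=\frac12\iint_{\partial\cO\times\partial\cO}\mathfrak e(v,w)\,dS(v)dS(w),\qquad
\mathfrak e(v,w)=\frac{\big((v-w)\cdot n_v\big)\big((w-v)\cdot n_w\big)}{|v-w|^4}.
\end{equation}
The integrand is bounded, and $\cE=\pi^2/2$ for a disk. This energy is due to O'Hara and Solanes \cite{OS1}, who denote it by $E(\partial\cO)$ and prove its M\"obius invariance. It is a renormalized value of the divergent integral $\iint_{\cO\times\cO}|v-w|^{-4}dvdw$, see \cite{OS2}.

The results are stated in section \ref{sec:setup}. Sections \ref{sec:two} and \ref{sec:three} contain the proofs for the GFF, and section \ref{sec:ext} deals with other kernels and dimensions.

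\section{Setup and Main Results}\label{sec:setup}

Let $D\subset\C$ be the unit disk and let $X$ be the full plane GFF normalized to have zero average on $\partial D$. Its covariance on $\bar D$ is $\ln\frac1{|x-x'|}$. Let $M_\gamma$ be its chaos, with $\gamma\in(0,2)$. We say that an open set has Lipschitz (resp.\ $C^k$) boundary if, near each boundary point and in suitable orthonormal coordinates, it is the region below the graph of a Lipschitz (resp.\ $C^k$) function. We write $|\cO|$ for the volume, $|\partial\cO|$ for the perimeter and $\chi(\cO)$ for the Euler characteristic. All our sets are nonempty. They may touch $\partial D$, and $\cO=D$ is allowed.

\begin{theorem}\label{th1}
There is a constant $c_1>0$, depending only on $\gamma$, such that for every open set $\cO\subset D$ with Lipschitz boundary, as $t\to\infty$,
\begin{equation}\label{twoterms}
\P(M_\gamma(\cO)>t)=c_0|\cO|\,t^{-m}-c_1|\partial\cO|\,t^{-\ps}+o(t^{-\ps}).
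\end{equation}
Here $m=4/\gamma^2$, $\ps=(Q+\sqrt{Q^2-2})/\gamma$, and $c_0,c_1$ are given by \eqref{c0explicit} and \eqref{defc}.
\end{theorem}

Since $c_1\neq0$, this answers the question left open in \cite{RV}.

\begin{corollary}
For every such $\cO$, the estimate $\P(M_\gamma(\cO)>t)=c_0|\cO|t^{-m}+o(t^{-m-\delta})$ holds if and only if $\delta<\ps-m$.
\end{corollary}

With more regularity we can go one order further.

\begin{theorem}\label{th2}
There is $\delta>0$, depending only on $\gamma$, such that for every open set $\cO\subset D$ with $C^3$ boundary,
\begin{equation}\label{threeterms}
\begin{split}
\P(M_\gamma(\cO)>t)={}&c_0|\cO|\,t^{-m}-c_1|\partial\cO|\,t^{-\ps}\\
&+m\,c_0\Big(\cE(\cO)+\frac{\pi^2}{2}\Big(1-\frac4{Q^2}\Big)\chi(\cO)\Big)t^{-m-1}+O(t^{-m-1-\delta}).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
The third coefficient is M\"obius invariant. For any disk it equals $\pi^2mc_0(1-2/Q^2)$. For $c_1$ we have a probabilistic formula but no closed form. We have not tried to optimize $\delta$ in \eqref{threeterms}.
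\end{remark}

The perimeter term is not special to the GFF or to the plane.

\begin{theorem}\label{th3}
Let $d\geq2$ and $0<\gamma<\sqrt{2d}$. There are constants $c_0,c_1>0$, depending only on $\gamma$ and $d$, with the following property. Let $\cO\subset\R^d$ be bounded and open with Lipschitz boundary. Let $f$ and $g>0$ be $C^2$ in neighborhoods of $\bar\cO\times\bar\cO$ and $\bar\cO$ respectively. Assume that, for some constant $\tau>0$, the kernel $K-\tau$ is positive semidefinite on $\cO$, with $K$ as in \eqref{defkernel}. Then the chaos with covariance $K$ satisfies
\begin{equation}\label{general}
\P\Big(\int_\cO g\,dM_\gamma>t\Big)=c_0\,t^{-m}\int_\cO\omega_m(v)\,dv-c_1\,t^{-\ps}\int_{\partial\cO}\omega_{\ps}(v)\,dS(v)+o(t^{-\ps}),
\end{equation}
where
\begin{equation}\label{defomega}
\omega_p(v)=g(v)^p\,e^{\frac{\gamma^2}{2}p(p-1)f(v,v)}.
\end{equation}
For $d=2$ the constants are those of Theorem \ref{th1}.
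\end{theorem}

\begin{remark}
The first term of \eqref{general} is that of \cite{Wong}. The assumption on $K-\tau$ says that, on $\cO$, the field contains an independent Gaussian constant. It holds if $\bar\cO\subset D$ and $f$ is positive semidefinite, as for the Neumann GFF. It also holds for the Dirichlet GFF of a planar domain containing $\bar\cO$: split off the component of the field along a test function equal to $1$ on $\cO$.
\end{remark}

The exponents have a simple informal reading. A planar ball of radius $\rho$ contributes about $\rho^{\xi(p)}$ to the moment of order $p$. The number of such balls needed to fill $\cO$ has an area term of order $\rho^{-2}$, a boundary correction of order $\rho^{-1}$ and a curvature correction of order $1$. The sum over scales therefore becomes singular when $\xi(p)=2,1,0$. The M\"obius energy records the interaction of one very heavy ball with the rest of the mass.

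\section{Proof of Theorem \ref{th1}}\label{sec:two}

\subsubsection*{Conventions and notations}
In view of section \ref{sec:ext} we work in dimension $d\geq2$, except in Lemma \ref{lem:far}. If $d\geq3$, then $D$ denotes a ball centered at $0$ and small enough for $\ln\frac1{|x-x'|}$ to be a covariance on it (see \cite[section 2]{Wong}). We write $M$ for the chaos of this covariance. For complex $p$ we always write $p=\sigma+iy$, so that
\begin{equation}\label{rexi}
\Re\xi(p)=\xi(\sigma)+\gamma^2y^2/2 .
\end{equation}
Estimates in a vertical strip are meant to be uniform on its closed substrips.

For a bounded function $g\geq0$ on $D$ and distinct points $z_1,\dots,z_n\in\bar D$, set
\begin{align*}
M(z_1,\dots,z_n;g)&=\int g(z)\prod_{i}|z-z_i|^{-\gamma^2}M(dz),\\
G_p(z_1,\dots,z_n;g)&=\prod_{i<j}|z_i-z_j|^{-\gamma^2}\ \E\big[M(z_1,\dots,z_n;g)^{p-n}\big].
\end{align*}
We write $\Omega$ in place of $g=\one_\Omega$. We use the following facts, which rest on standard properties of GMC \cite{review}.

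\medskip\noindent\emph{Girsanov's formula.} For measurable $F\geq0$,
\begin{equation}\label{girsanov}
\E\int F(z,M)\,M(dz)=\int\E\big[F(z,|\cdot-z|^{-\gamma^2}M)\big]dz.
\end{equation}

\noindent\emph{Scaling.} Under a similarity $\phi$ of ratio $\lambda\leq1$, the measure $M$ is multiplied in law by $\lambda^de^{\gamma N-\gamma^2\E[N^2]/2}$, where $N$ is an independent centered Gaussian of variance $\ln\frac1\lambda$. Hence
\begin{equation}\label{scaling}
G_p(\phi(z_1),\dots,\phi(z_n);g\circ\phi^{-1})=\lambda^{\xi(p)-nd}\,G_p(z_1,\dots,z_n;g).
\end{equation}
We use \eqref{scaling} to \emph{define} $G_p$ for bounded configurations that do not lie in $\bar D$; it then holds for every $\lambda>0$. We have $|G_p|\leq G_\sigma$ for configurations in $\bar D$, and $|G_p|\leq e^{Ay^2}G_\sigma$, with $A$ a constant, for configurations in any fixed bounded set.

\medskip\noindent\emph{Moments.} The mass of a ball has finite moments of every order $s<m$, negative orders included. Summing over dyadic annuli gives
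\begin{equation}\label{onepoint}
\E[M(v;D\cap B(v,\rho))^s]\leq C\rho^{\frac{\gamma^2}{2}s(m-1-s)},\qquad 0<s<m-1.
\end{equation}
Fix $c>0$. Consider the triples $(v,w,g)$, in a fixed bounded set, such that $|v-w|\geq c$, $g\leq1$, and $g=1$ on some ball of radius $c$. On this class,
\begin{equation}\label{basic}
\text{for $\sigma<m+1$, $G_\sigma(v,w;g)$ is bounded and $G_p(v,w;g)$ is continuous in $(v,w,g)$,}
\end{equation}
where the functions $g$ converge almost everywhere. Indeed, boundedness follows from \eqref{onepoint} if $\sigma>2$ and from the negative moments otherwise. Along a convergent sequence, the mass away from $v$ and $w$ converges in $L^1$, and the mass near them is uniformly small in probability by \eqref{onepoint}. Boundedness for nearby $\sigma$ gives uniform integrability. Note also that $G_p(v,w;g)$ is holomorphic in $\sigma<m+1$.

\medskip
Call a set $\Omega$ \emph{thick} if, for some $c>0$, the set $\Omega\cap B(z,\rho)$ contains a ball of radius $c\rho$ whenever $z\in\bar\Omega$ and $\rho\leq\operatorname{diam}\Omega$. Bounded open sets with Lipschitz boundary are thick, and all balls are thick with the same $c$. Finally, put
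$$\cM(p)=\E[M(\cO)^p]=p\int_0^\infty t^{p-1}\P(M(\cO)>t)\,dt,\qquad 1<\sigma<m.$$

\subsection{Localization at two points}

We sample a first point as in \cite{RV}, and then order the remaining mass by its distance to that point.

\begin{lemma}\label{lem:loc}
For $1<\sigma<m$ we have $\cM(p)=\int_\cO G_p(v;\cO)\,dv$ and
\begin{equation}\label{loc}
G_p(v;\cO)=(p-1)\int_\cO G_p\big(v,w;\cO\cap B(v,|v-w|)\big)\,dw,\qquad v\in\cO.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is \eqref{girsanov}. Fix $v$. For each $w$, the sphere through $w$ centered at $v$ has zero mass almost surely. By \eqref{girsanov}, the expected mass of the union of all charged spheres centered at $v$ is therefore zero. So $F(\rho)=M(v;\cO\cap B(v,\rho))$ is almost surely continuous, with $F(0+)=0$, and
$$M(v;\cO)^{p-1}=(p-1)\int_0^\infty F^{p-2}dF=(p-1)\int_\cO F(|v-w|)^{p-2}|v-w|^{-\gamma^2}M(dw).$$
Now apply \eqref{girsanov}. The case of real $p$ justifies Fubini's theorem in general.
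\end{proof}

Fix a small $\rho_0\in(0,1)$. Lemma \ref{lem:loc} writes $\cM(p)$ as an integral over $\cO\times\cO$. We split it as $\cM=\cN+\cF$, according to whether $|v-w|<\rho_0$ or $|v-w|\geq\rho_0$. For later use, let $\cN^\omega$ be the integral $\cN$ with an additional factor $\omega_p(v)$ of the form \eqref{defomega}. For $\Omega\subset\R^d$ define
$$\Psi_p(\Omega)=\int_{\Omega\cap\partial B(0,1)}G_p\big(0,e;\Omega\cap B(0,1)\big)\,dS(e).$$
With $\nu=-\xi'(\ps)>0$, we set
\begin{equation}\label{defc}
c_0=\frac{\Psi_m(\R^d)}{d},\qquad c_1=\frac{\ps-1}{\nu\,\ps}\int_0^1\Big(\Psi_{\ps}(\R^d)-\Psi_{\ps}(\{z:z_d<u\})\Big)du .
\end{equation}
Both are finite by \eqref{basic}. The theorem follows from three lemmas.

\begin{lemma}\label{lem:far}
Let $d=2$. Then $\cF$ is holomorphic in $1<\sigma<m+1$, and $|\cF(p)/p|\leq C(1+|y|)^{-4/3}$ there.
\end{lemma}

\begin{lemma}\label{lem:near}
Let $\cO\subset\R^d$ be bounded and open with Lipschitz boundary, let $\rho_0$ be small enough and let $1<\sigma_0<m$. Then the following integral converges absolutely, and as $t\to\infty$
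$$\frac1{2\pi i}\int_{\sigma_0+i\R}\cN^\omega(p)\,t^{-p}\frac{dp}p=c_0t^{-m}\int_\cO\omega_m\,dv-c_1t^{-\ps}\int_{\partial\cO}\omega_{\ps}\,dS+o(t^{-\ps}).$$
\end{lemma}

\begin{lemma}\label{lem:sign}
If \eqref{twoterms} holds for $M$ and all small rectangular boxes near $0$, then $c_1>0$.
\end{lemma}

Indeed, for $d=2$ the function $\cM(p)/p$ is integrable on $\sigma_0+i\R$, so that
\begin{equation}\label{inversion}
\P(M(\cO)>t)=\frac1{2\pi i}\int_{\sigma_0+i\R}\cM(p)\,t^{-p}\frac{dp}p.
\end{equation}
This holds for every $t>0$, since the left side is monotone and the right side is continuous. Moving the line to the right, we see that $\cF$ contributes $O(t^{-\sigma})$ for every $\sigma<m+1$, hence $o(t^{-\ps})$. Lemma \ref{lem:near} with $\omega=1$ then gives \eqref{twoterms}, and Lemma \ref{lem:sign} gives $c_1>0$. Comparison with \eqref{RVthm} shows that $c_0$ has the value \eqref{c0explicit}. It remains to prove the lemmas.

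\subsection{Getting rid of distant pairs}

\begin{proof}[Proof of Lemma \ref{lem:far}]
Holomorphy and boundedness of $\cF(p)/p$ follow from \eqref{basic} and thickness. To get decay in $y$ we extract an independent Gaussian constant from the field. There is none on the whole of $D$, but there is one on the convex set $\Lambda=\bar D\cap\bar B(v,|v-w|)$.

Let $N$ be the average of $X$ against the equilibrium measure of $\Lambda$. For $z$ in the interior of $\Lambda$ we have $\E[NX(z)]=\E[N^2]=-\ln\capa\Lambda$, where $\capa$ is logarithmic capacity. So $X-N$ is independent of $N$ there. For $|v-w|\geq\rho_0$ it follows that
$$\big|G_p(v,w;\cO\cap\Lambda)\big|\leq e^{-\gamma^2y^2\E[N^2]/2}\,G_\sigma(v,w;\cO\cap\Lambda)\leq Ce^{-\gamma^2y^2\E[N^2]/2}.$$
Let $h=1-|w|$ and rotate so that $v=-|v|$. The support function of $\Lambda$ in the direction $\theta\in[-\pi,\pi]$ is at most $1$. It is also at most $|v-w|-|v|\cos\theta\leq1-h+\theta^2/2$. By Cauchy's perimeter formula,
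$$|\partial\Lambda|\leq2\pi-\int(h-\theta^2/2)_+\,d\theta\leq2\pi-h^{3/2}.$$
If $\Phi(z)=(\capa\Lambda)z+O(1)$ maps the exterior of $D$ conformally onto that of $\Lambda$, then $2\pi\capa\Lambda=|\int\Phi'(e^{i\theta})d\theta|\leq|\partial\Lambda|$. Hence $\E[N^2]\geq h^{3/2}/(2\pi)$, and
\[|\cF(p)/p|\leq C\int_De^{-cy^2(1-|w|)^{3/2}}dw\leq C(1+|y|)^{-4/3}.\qedhere\]
\end{proof}

\subsection{Behaviour near the diagonal}

\begin{proof}[Proof of Lemma \ref{lem:near}]
By polar coordinates and \eqref{scaling},
\begin{equation}\label{polar}
\cN^\omega(p)=(p-1)\int_0^{\rho_0}\rho^{\xi(p)-d-1}\int_\cO\omega_p(v)\Psi_p\Big(\frac{\cO-v}\rho\Big)dv\,d\rho.
\end{equation}
Since $\xi(p)-d=\frac{\gamma^2}2(p-1)(m-p)$, this reads
\begin{equation}\label{split}
\frac{\cN^\omega(p)}p=\frac{2\Psi_p(\R^d)\rho_0^{\xi(p)-d}}{\gamma^2p\,(m-p)}\int_\cO\omega_p\,dv-\int_0^{\rho_0}\rho^{\xi(p)-d}j_p(\rho)\,d\rho,
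\end{equation}
where
$$j_p(\rho)=\frac{p-1}{p\,\rho}\int_\cO\omega_p(v)\Big(\Psi_p(\R^d)-\Psi_p\Big(\frac{\cO-v}\rho\Big)\Big)dv.$$
Only points with $\dist(v,\partial\cO)\leq\rho$ contribute to $j_p(\rho)$, and they fill a volume $O(\rho)$. By \eqref{basic}, both $j_p(\rho)$ and $\Psi_p(\R^d)\int_\cO\omega_p$ are holomorphic in $1<\sigma<m+1$ and bounded by $Ce^{Ay^2}$, with $A,C$ independent of $\rho$. We take $\rho_0$ so small that $\gamma^2\ln\frac1{\rho_0}\geq4A+4$. By \eqref{rexi}, both terms in \eqref{split} then have Gaussian decay in $y$.

In the first term we move the line of integration past $m$. Its contribution is $c_0t^{-m}\int_\cO\omega_m+O(t^{-\sigma})$ for every $\sigma<m+1$.

\medskip\noindent\emph{The boundary layer.} We claim that
\begin{equation}\label{layer}
\lim_{\rho\to0}j_{\ps}(\rho)=j:=\nu c_1\int_{\partial\cO}\omega_{\ps}\,dS.
\end{equation}
Using a continuous partition of unity, we may work in a chart where $\cO=\{z_d<\varphi(z')\}$ with $\varphi$ Lipschitz. Write $v=(x',\varphi(x')-\rho h)$. Then $dv=\rho\,dx'dh$, and only a bounded range of $h>0$ contributes. At almost every $x'$ the function $\varphi$ is differentiable. There the indicator of $(\cO-v)/\rho$ converges, off a hyperplane, to that of the half-space $\{z_d<h+\nabla\varphi(x')\cdot z'\}$. The boundary of this half-space lies at distance $u=h/\sqrt{1+|\nabla\varphi(x')|^2}$ from $0$. By \eqref{basic} and rotation invariance, $\Psi_{\ps}((\cO-v)/\rho)$ converges boundedly to $\Psi_{\ps}(\{z_d<u\})$, which equals $\Psi_{\ps}(\R^d)$ if $u>1$. As $dx'dh=dS\,du$, the claim follows.

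\medskip\noindent\emph{Inversion.} Put $T=\ln t$, $L=\ln\frac1\rho$ and $p=\ps+\zeta$, so that $\xi(p)-d+1=-\nu\zeta-\gamma^2\zeta^2/2$. By Fubini's theorem, the last integral in \eqref{split} has inverse Mellin transform $t^{-\ps}\int_{\ln(1/\rho_0)}^\infty I_T(L)\,dL$, where
$$I_T(L)=\frac1{2\pi i}\int_{x+i\R}e^{\zeta(\nu L-T)+\gamma^2L\zeta^2/2}\,j_{\ps+\zeta}(e^{-L})\,d\zeta.$$
By Cauchy's theorem we may take for $x$ any real number close to $0$, and then
$$|I_T(L)|\leq CL^{-1/2}e^{x(\nu L-T)+\gamma^2Lx^2/2}.$$
Substitute $L=(T+u\sqrt T)/\nu$, and choose $x=\pm T^{-1/2}$ with sign opposite to that of $u$. For large $T$ we get
$$\sqrt T\,|I_T(L)|\leq C\sqrt{T/L}\,e^{-|u|/2}\leq C(1+|u|)e^{-|u|/2}.$$
The last step holds because $L$ is bounded below, and $L<T/(2\nu)$ forces $|u|>\sqrt T/2$.

For fixed $u$, choose $x=0$ and $\zeta=is/\sqrt T$. The functions $p\mapsto j_p(\rho)$ are equicontinuous at $\ps$, so \eqref{layer} and dominated convergence give
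$$\sqrt T\,I_T(L)\longrightarrow\frac j{2\pi}\int_\R e^{isu-\gamma^2s^2/(2\nu)}ds.$$
The limit is $j$ times a Gaussian probability density in $u$. Since $dL=\sqrt T\,du/\nu$, a second use of dominated convergence gives $\int I_T(L)dL\to j/\nu$. This proves the lemma.
\end{proof}

\subsection{The sign of the perimeter term}\label{sub:sign}

When $\ps\geq2$, positivity of $c_1$ can be read off \eqref{defc}. The following argument works for all $\gamma$.

\begin{proof}[Proof of Lemma \ref{lem:sign}]
Let $R_+,R_-$ be two small cubes of side $\ell$ with a common face, and let $R$ be the box they form. By assumption,
$$q(t):=\P(M(R)>t)-\P(M(R_+)>t)-\P(M(R_-)>t)=(2\ell^{d-1}c_1+o(1))\,t^{-\ps}.$$
For real $p\in(1,\ps)$ let $\Delta_p(x,x')=(x+x')^p-x^p-x'^p$. We have
$$J(p):=\E\big[\Delta_p(M(R_+),M(R_-))\big]=\int_0^\infty pt^{p-1}q(t)\,dt<\infty.$$
To see this, write the same identity with $x^p$ replaced by $F_T(x)=\int_0^xp(t\wedge T)^{p-1}dt$, for which all expectations are finite, and let $T\to\infty$. The left side converges monotonically, because $F_T(x+x')-F_T(x)-F_T(x')=\int_0^x\int_0^{x'}F_T''(s+s')\,ds'ds$. The right side converges by domination. Consequently,
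\begin{equation}\label{Jlimit}
\lim_{p\uparrow\ps}(\ps-p)J(p)=2\ell^{d-1}\ps c_1 .
\end{equation}

The function $\varphi(s)=1-s^p-(1-s)^p$ is concave and nonnegative on $[0,1]$. Hence $(x+x')\varphi(\frac x{x+x'})$ is superadditive on $\R_+^2$. So is its product with $(x+x')^{p-1}$, which is $\Delta_p$. Cut each of $R_\pm$ into $2^{d-1}$ cubes of side $\ell/2$ along the common face and a remaining slab $R'_\pm$. Superadditivity and scaling give
$$J(p)\geq2^{d-1-\xi(p)}J(p)+\E\big[\Delta_p(M(R'_+),M(R'_-))\big].$$
As $p\uparrow\ps$, the last term stays bounded away from $0$ by Fatou's lemma, while $1-2^{d-1-\xi(p)}\sim(\ps-p)\,\nu\ln2$. So the limit \eqref{Jlimit} is positive.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec:three}

In this section $d=2$ and $\cO\subset D$ has $C^3$ boundary. We often write $\xi$ for $\xi(p)$, and we always write $\ell=|v-w|$ and $r=\dist(v,\partial\cO)$. Let $\kappa$ be the curvature of $\partial\cO$, with the sign for which $\int_{\partial\cO}\kappa\,dS=2\pi\chi(\cO)$. Fix $\varrho\in(0,1]$ such that, for each $w\in\partial\cO$, the disk $D_w$ of radius $\varrho$ tangent to $\partial\cO$ at $w$ from inside lies in $\cO$. Our goal is the following lemma.

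\begin{lemma}\label{lem:main}
For some $\epsilon=\epsilon(\gamma)>0$, the function $\cM$ extends meromorphically to $1<\sigma<m+1+\epsilon$, with $\cM(p)=O(|y|^2)$ as $|y|\to\infty$. Its poles are simple and belong to $\{m,\ps,m+1\}$, and
$$\lim_{p\to m+1}(m+1-p)\frac{\cM(p)}p=mc_0\Big(\cE(\cO)+\frac{\pi^2}2\Big(\frac{m-1}{m+1}\Big)^2\chi(\cO)\Big).$$
\end{lemma}

Let us first deduce Theorem \ref{th2}. For $1<\sigma<m+1$ and large $|y|$, the integral \eqref{polar} converges by \eqref{rexi}, is holomorphic, and has Gaussian decay. By analytic continuation $\cM=\cN+\cF$ there, and so $\cM(p)/p=O(|y|^{-4/3})$ by Lemma \ref{lem:far}. Apply the Phragm\'en--Lindel\"of theorem in the upper and lower half-strips $m+1-\delta\leq\sigma\leq m+1+\epsilon/2$. It bounds the growth exponent by the linear interpolation of the exponents on the two sides. If $\delta$ is small enough in terms of $\epsilon$, this gives $\cM(p)/p=O(|y|^{-7/6})$ uniformly for $\sigma_0\leq\sigma\leq m+1+\delta$.

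We may therefore move the line in \eqref{inversion} to $\sigma=m+1+\delta$. The poles at $m$ and $\ps$ must reproduce the two terms of Theorem \ref{th1}. The pole at $m+1$ gives the third term of \eqref{threeterms}, because $(\frac{m-1}{m+1})^2=1-4/Q^2$. The remaining integral is $O(t^{-m-1-\delta})$. This proves the theorem, and we turn to Lemma \ref{lem:main}.

\subsection{Colliding singularities}

\begin{lemma}\label{lem:fusion}
Let $\Omega\subset D$ be thick and let $m-1<\sigma<m+1$. Given two or three points of $\bar\Omega$, let $a$ and $b$ be their smallest and largest mutual distances. Then
$$G_\sigma(z_1,z_2;\Omega)\leq Ca^{\xi(\sigma)-4},\qquad G_{\sigma+1}(z_1,z_2,z_3;\Omega)\leq Ca^{\xi(\sigma)-4}b^{-\gamma^2\sigma},$$
where $C$ depends only on $\gamma$, $\sigma$ and the thickness constant.
\end{lemma}

\begin{proof}
We treat three points; for two points, omit every factor involving $z_3$. Assume $|z_1-z_2|=a$, so that the other two distances are at least $b/2$. Let $s=\sigma-2$ and $\zeta=\xi(s)-2\gamma^2s=\xi(\sigma)-4+\gamma^2$. We must show that
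$$\E[M(z_1,z_2,z_3;\Omega)^s]\leq Ca^\zeta b^{-\gamma^2s}.$$
If $s\leq0$, keep only the mass of a ball of radius $ca$ in $\Omega\cap B(z_1,a)$, and use scaling.

Let $s>0$. For dyadic $\rho\leq2$, consider the points of $\Omega$ whose nearest singularity is $z_i$ and whose distance to it lies in $(\rho/2,\rho]$. Their contribution to the integral has $s$-th moment at most
$$C\rho^{\xi(s)}\prod_j\big(\rho\vee|z_i-z_j|\big)^{-\gamma^2s}.$$
This is a piecewise power of $\rho$. Its exponent is $\frac{\gamma^2}2s(m+1-2k-s)$, where $k$ counts the points $z_j$ within distance $\rho$ of $z_i$. As $m-3<s<m-1$, the exponent is positive for $k=1$ and negative for $k\geq2$. Sum over $\rho$, using subadditivity if $s\leq1$ and Minkowski's inequality otherwise. The result is bounded by a constant times the value at $\rho=\min_{j\neq i}|z_i-z_j|$. That value is of order $a^\zeta b^{-\gamma^2s}$ for $i=1,2$. For $i=3$ it is of order $b^{\zeta-\gamma^2s}$, which is no larger since $\zeta<0$.
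\end{proof}

Fix $\eta=\frac1{20}$ and let $\cS=\{p:|\sigma-m-1|<\epsilon\}$. The number $\epsilon>0$ will be reduced finitely many times, depending only on $\gamma$. We write $\sigma_\pm=m+1\pm\epsilon$. Since $\xi(m)=2$ and $\gamma^2m=4$, Lemma \ref{lem:fusion} gives, for small $\epsilon$,
\begin{equation}\label{fusion2}
G_{\sigma_\pm-1}(z_1,z_2;\Omega)\leq Ca^{-2-\eta},\qquad G_{\sigma_\pm}(z_1,z_2,z_3;\Omega)\leq Ca^{-2-\eta}b^{-4}.
\end{equation}
We may assume $\sigma_->2$. Integrating the derivative of $x^{p-2}$, we then have
\begin{equation}\label{elementary}
|x^{p-2}-x'^{\,p-2}|\leq C|p|\,(x-x')\sum_\pm x^{\sigma_\pm-3},\qquad 0<x'\leq x,\quad p\in\cS.
\end{equation}

We say that a family of random variables $(\Xi_p)_{p\in\cS}$ \emph{has size at most $A$} if $|\Xi_p|\leq|p|Z$ for a single random variable $Z$ with $\ell^{-\gamma^2}\E[Z]\leq A$. If $\Xi_p$ is holomorphic in $p$ and has finite size, then $\E[\Xi_p]$ is holomorphic in $\cS$. Let $\Omega'\subset\Omega\subset D$ with $\Omega$ thick, and let $v,w\in\bar\Omega$. By \eqref{elementary}, \eqref{girsanov} and \eqref{fusion2},
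\begin{equation}\label{removal}
M(v,w;\Omega)^{p-2}-M(v,w;\Omega')^{p-2}\quad\text{has size at most}\quad C\int_{\Omega\setminus\Omega'}a^{-2-\eta}b^{-4}dz,
\end{equation}
where $a,b$ refer to the triple $(v,w,z)$.

\subsection{A boundary representation}

Choose a $C^1$ vector field $Y$ on $\bar\cO$ that equals $r\nabla r$ near $\partial\cO$. For $v\in\cO$ and $w\in\partial\cO$ set
$$H_p(v,w)=(\xi-2)\,\big(w-v+Y(v)\big)\cdot n_w+\big(1-\dv Y(v)\big)\,(w-v)\cdot n_w.$$
Write $v=w-\ell e^{i\theta}n_w$. For small $\ell$, the point $v-Y(v)$ is the projection of $v$ on $\partial\cO$, so that $(w-v+Y(v))\cdot n_w=\frac12\kappa(w)\ell^2\sin^2\theta+O(\ell^3)$. Also $r=\ell\cos\theta+O(\ell^2)$ and $1-\dv Y=-r\Delta r=\kappa(w)\ell\cos\theta+O(\ell^2)$. Hence
\begin{equation}\label{taylor}
H_p(v,w)=\kappa(w)\,\ell^2k_p(\theta)+O(|p|^2\ell^3),\qquad k_p(\theta)=\cos^2\theta+\frac{\xi-2}2\sin^2\theta .
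\end{equation}
Below, $\iint$ without a domain stands for integration over $\cO\times\partial\cO$ against $dv\,dS(w)$.

\begin{lemma}\label{lem:ward}
For $\max(1,m-1)<\sigma<m$,
\begin{align}
(\xi-1)(\xi-2)\,\cM(p)&=(p-1)\iint H_p(v,w)\,G_p(v,w;\cO),\label{ward}\\
\iint H_p(v,w)\,\ell^{\xi-4}&=\iint_{\partial\cO\times\partial\cO}\mathfrak e(v,w)\,\ell^\xi\,dS(v)dS(w).\label{ward0}
\end{align}
\end{lemma}

\begin{proof}
We first show that $G(v)=G_p(v;\cO)$ is $C^1$ in $\cO$, with
\begin{equation}\label{variations}
\begin{split}
\nabla G(v)&=-(p-1)\int_{\partial\cO}n_w\,G_p(v,w;\cO)\,dS(w),\\
(\xi-2)\,G(v)&=(p-1)\int_{\partial\cO}(w-v)\cdot n_w\,G_p(v,w;\cO)\,dS(w).
\end{split}
\end{equation}
By \eqref{scaling} we may assume here that $\bar\cO\subset D$. Let $\cO_s$ be the image of $\cO$ at time $s$ under the flow of a vector field $V$, where either $V$ is constant or $V(w)=w-v$. Let $g_{\lambda,s}=\lambda\one_{\cO_s}+(1-\lambda)\one_\cO$. Differentiating in $\lambda$ and using \eqref{girsanov}, we get for small $s$
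$$G_p(v;\cO_s)-G_p(v;\cO)=(p-1)\int_0^1\!\int(\one_{\cO_s}-\one_\cO)(w)\,G_p(v,w;g_{\lambda,s})\,dw\,d\lambda.$$
As $s\to0$, the measures $s^{-1}(\one_{\cO_s}-\one_\cO)dw$ have bounded total variation, stay away from $v$, and converge weakly to $V\cdot n\,dS$. By \eqref{basic}, $G_p(v,w;g_{\lambda,s})$ converges to the continuous function $G_p(v,w;\cO)$, uniformly in $\lambda$ and in $w$ near $\partial\cO$. So the derivative at $s=0$ is $(p-1)\int V\cdot n_w\,G_p(v,w;\cO)\,dS(w)$. On the other hand, by \eqref{scaling}, $G_p(v;\cO_s)$ equals $G(v-sV)$ in the first case and $e^{s(\xi-2)}G(v)$ in the second. This gives \eqref{variations}, and the right sides are continuous in $v$ by \eqref{basic}.

Now $G$ is bounded by \eqref{onepoint}, and $Y$ vanishes on $\partial\cO$. Also $|Y(v)|\leq C\ell$, so $Y\cdot\nabla G$ is integrable by Lemma \ref{lem:fusion}. Integration by parts gives
$$(\xi-1)\int_\cO G=\int_\cO\Big((\xi-2)G-Y\cdot\nabla G+(1-\dv Y)G\Big).$$
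Multiply by $\xi-2$ and insert \eqref{variations}. This is \eqref{ward}.

By the divergence theorem, $G^0(v)=\int_\cO|v-w|^{\xi-4}dw$ satisfies \eqref{variations} with $\ell^{\xi-4}$ in place of $(p-1)G_p(v,w;\cO)$. The same computation thus gives
$$\iint H_p\,\ell^{\xi-4}=(\xi-1)(\xi-2)\int_\cO G^0=(\xi-1)\iint(w-v)\cdot n_w\,\ell^{\xi-4}.$$
For fixed $w$, the last integrand is homogeneous of degree $\xi-3$ in $v-w$. Applying the divergence theorem in $v$ yields \eqref{ward0}. (Such boundary formulas for Riesz energies are studied in \cite{OS2}.)
\end{proof}

Since $|H_p|\leq C|p|^2\ell^2$, Lemma \ref{lem:fusion} shows that the integrals in \eqref{ward} and \eqref{ward0} are holomorphic and $O(|p|^2)$ for $\max(1,m-1)<\sigma<m+1$. The zeros of $(\xi-1)(\xi-2)$ with $\sigma>1$ are $m$ and $\ps$, and they are simple. This proves the part of Lemma \ref{lem:main} that concerns $\sigma<m+1$.

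At $p=m+1$ two things happen. The function $G_p(v,w;\cO)$ has a pole, which produces the M\"obius energy. The integral \eqref{ward} also diverges at $v=w$, which produces the Euler characteristic.

\subsection{Separating the two singularities}

\begin{lemma}\label{lem:one}
The functions $(m+1-p)G_{p-1}(0;D)$ and $(m+1-p)G_{p-1}(1;D)$ extend holomorphically to $\cS$ and are $O(|p|^3)$ there. Their values at $p=m+1$ are $mc_0$ and $c_0$ respectively.
\end{lemma}

\begin{proof}
Let $q=p-1$ with $1<\Re q<m$. By \eqref{loc} and \eqref{scaling},
$$G_q(0;D)=\frac{2\pi(q-1)}{\xi(q)-2}\,G_q(0,1;D)=\frac{m\pi\,G_q(0,1;D)}{m-q}.$$
The claim about this function follows from \eqref{basic}, since $c_0=\pi G_m(0,1;D)$ by \eqref{defc}. Next, order the mass of $D$ by its distance to $0$, as in the proof of Lemma \ref{lem:loc}. This gives
$$\E[M(D)^q]=q\int_DG_q(w;B(0,|w|))\,dw=\frac{2\pi q}{\xi(q)}\,G_q(1;D).$$
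By Theorem \ref{th1}, the function $q^{-1}\E[M(D)^q]-\pi c_0/(m-q)$ extends to a bounded holomorphic function on $|\Re q-m|<\epsilon$, for small $\epsilon$. We conclude using $\xi(m)=2$.
\end{proof}

For $v\in\cO$ and $w\in\partial\cO$, let $B_v=B(v,r/4)$, and let $B_w\subset D_w$ be the disk of radius $\varrho\ell/8$ tangent to $\partial\cO$ at $w$. Thus $B_v\subset B(v,\ell/4)$ and $B_w\subset B(w,\ell/4)$. For a $1$-Lipschitz function $g:\bar\cO\to[\frac12,2]$, set
$$\Xi^g_p=M(v,w;g\one_\cO)^{p-2}-\big(g(v)\ell^{-\gamma^2}M(v;B_v)\big)^{p-2}-\big(g(w)\ell^{-\gamma^2}M(w;B_w)\big)^{p-2}.$$

\begin{lemma}\label{lem:separate}
The family $\Xi_p^g$ has size at most $C\ell^{-4}r^{-2\eta}$, with a dominating variable $Z$ that does not depend on $g$.
\end{lemma}

\begin{proof}
Let $W_v=M(v,w;g\one_{B_v})$ and $W_w=M(v,w;g\one_{B_w})$. We make three replacements. In each of them, the bounds on $g$ allow us to use a dominating variable in which $g$ does not appear.

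\medskip\noindent\emph{Step 1: from $M(v,w;g\one_\cO)^{p-2}$ to $(W_v+W_w)^{p-2}$.} As in \eqref{removal}, the difference has size at most $C\int a^{-2-\eta}b^{-4}dz$, the integral being over $\cO\setminus(B_v\cup B_w)$. Where $|z-w|>2\ell$ we have $a=\ell$ and $b\geq|z-w|$, which contributes $C\ell^{-4-\eta}$. Elsewhere we use $b\geq\ell$ and
\begin{equation}\label{amin}
a^{-2-\eta}\leq\ell^{-2-\eta}+|z-v|^{-2-\eta}+|z-w|^{-2-\eta}.
\end{equation}
We have $|z-v|\geq r/4$, and by tangency $|(\cO\setminus B_w)\cap B(w,u)|\leq Cu^3/\ell$. The total is therefore at most $C\ell^{-4}r^{-\eta}$.

\medskip\noindent\emph{Step 2: from $(W_v+W_w)^{p-2}$ to $W_v^{p-2}+W_w^{p-2}$.} Let $\beta=\min(1,\frac{m-1}2)$ and $\beta_\pm=\sigma_\pm-2-\beta$. For $\epsilon<\beta$, all three numbers lie in $(0,m-1)$. By \eqref{elementary}, for $0<x'\leq x$,
$$|(x+x')^{p-2}-x^{p-2}-x'^{\,p-2}|\leq C|p|\sum_\pm x'^{\,\beta}x^{\beta_\pm}.$$
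We apply the similarity sending $(v,w)$ to $(-\frac14,\frac14)$, and use symmetry. The difference then has size at most
$$C\sum_\pm\ell^{\xi(\sigma_\pm)-4}\ \E\Big[M\big(-\tfrac14;B(-\tfrac14,\tfrac18)\big)^\beta\,M\big(\tfrac14;B(\tfrac14,\tfrac18)\big)^{\beta_\pm}\Big].$$
To see that the expectation is finite, use the Markov property in the disjoint disks $B(\pm\frac14,\frac15)$. There, $X$ is the sum of two Dirichlet GFFs and a harmonic field, all three independent. On $B(\pm\frac14,\frac18)$, the density of $M$ with respect to the Dirichlet chaos depends only on the harmonic field, and its supremum and infimum have moments of all real orders. By \eqref{onepoint} and independence, the singular integrals against the two Dirichlet chaos measures have finite moments of every order in $(0,m-1)$. By independence again, the expectation is finite. So the size is at most $C\ell^{-4-\eta}$ for small $\epsilon$.

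\medskip\noindent\emph{Step 3: freezing the smooth weights.} On $B_v$, the weight $g(z)|z-w|^{-\gamma^2}$ is comparable to $\ell^{-\gamma^2}$, and it differs from $g(v)\ell^{-\gamma^2}$ by at most $C\ell^{-\gamma^2-1}|z-v|$. By \eqref{elementary}, \eqref{girsanov} and \eqref{fusion2}, the difference $W_v^{p-2}-(g(v)\ell^{-\gamma^2}M(v;B_v))^{p-2}$ has size at most
$$C\sum_\pm\ell^{-\gamma^2(\sigma_\pm-1)}\int_{B_v}\frac{|z-v|}\ell\,G_{\sigma_\pm-1}(v,z;B_v)\,dz\leq C\ell^{-4-2\eta},$$
provided $\gamma^2\epsilon\leq\eta$. The same argument applies at $w$. Since $r\leq\ell$, the lemma follows.
\end{proof}

For $p\in\cS$ with $\sigma<m+1$, the definition of $\Xi^g_p$ and scaling give
\begin{equation}\label{decomp}
\begin{split}
G_p(v,w;g\one_\cO)=\ell^{-\gamma^2}\E[\Xi_p^g]&+g(v)^{p-2}\ell^{-\gamma^2(p-1)}(r/4)^{\xi(p-1)-2}G_{p-1}(0;D)\\
&+g(w)^{p-2}\ell^{-\gamma^2(p-1)}(\varrho\ell/8)^{\xi(p-1)-2}G_{p-1}(1;D).
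\end{split}
\end{equation}
Take $g=1$ and use the last two lemmas together with \eqref{rexi}. For small $\epsilon$, the function $(m+1-p)G_p(v,w;\cO)$ extends holomorphically to $\cS$, is bounded by $C|p|^3\ell^{-4}r^{-2\eta}$, and equals $(m+1)c_0\ell^{-4}$ at $p=m+1$. Therefore
\begin{equation}\label{defR}
R_p(v,w;\cO):=G_p(v,w;\cO)-\frac{(m+1)c_0}{m+1-p}\,\ell^{-4}(\ell/2)^{\xi}
\end{equation}
is holomorphic in $\cS$. Since $\ell\leq2$, we have $|(\ell/2)^\xi|\leq C\ell^{-\eta}$ there. Using the maximum principle near $m+1$, we obtain
\begin{equation}\label{Rbound}
|R_p(v,w;\cO)|\leq C|p|^3\ell^{-4}r^{-1/10},\qquad p\in\cS.
\end{equation}
Like $G_p$, the function $R_p$ is multiplied by $\lambda^{\xi-4}$ under a similarity of ratio $\lambda$.

\subsection{The case of a disk}

For a disk $\Omega=B(z_0,\rho)$ and $v\in\Omega$, the conformal radius is $\crad(v,\Omega)=(\rho^2-|v-z_0|^2)/\rho$. It is at most $2\dist(v,\partial\Omega)$.

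\begin{lemma}\label{lem:disk}
Let $\alpha_1=\frac{\gamma^2}2(m-1)^2c_0$. There is a constant $\alpha_0$ such that, for all disks $\Omega\subset D$ and all $v\in\Omega$, $w\in\partial\Omega$,
$$\ell^4R_{m+1}(v,w;\Omega)=\alpha_0+\alpha_1\ln\frac{\crad(v,\Omega)}\ell.$$
\end{lemma}

\begin{proof}
Both sides are invariant under similarities. We may thus assume that $v=0$ and that $\Omega$ and $B=B(0,\ell)$ lie in $B(0,\frac12)$. The number $\alpha_0=\ell^4R_{m+1}(0,w;B)$ depends only on $\gamma$. Let $\phi$ be the M\"obius map from $B$ onto $\Omega$ that fixes $0$ and $w$. We have
\begin{equation}\label{mobius}
|\phi(x)-\phi(x')|^2=|\phi'(x)||\phi'(x')||x-x'|^2,
\end{equation}
and so $|\phi'(w)|^{-1}=|\phi'(0)|=\crad(0,\Omega)/\ell$.

We recall how moments transform (compare \cite{DKRV}). The GFF modulo constants is M\"obius invariant. Hence $X\circ\phi=\tilde X+N$, where $N$ is the average of $X\circ\phi$ on the unit circle and $\tilde X$ has the law of $X$. Comparing covariances on $B$ by means of \eqref{mobius}, we find $\E[N\tilde X(x)]+\frac12\E[N^2]=-\frac12\ln|\phi'(x)|$. Let $\tilde M$ be the chaos of $\tilde X$. For $h\geq0$,
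$$\int_\Omega h\,dM=e^{\gamma N-\frac{\gamma^2}2\E[N^2]}\int_Bh(\phi(x))\,|\phi'(x)|^2e^{-\gamma^2\E[N\tilde X(x)]}\,\tilde M(dx).$$
Raise this to a real power $s>0$, and apply Girsanov's theorem to the factor $e^{s\gamma N}$:
$$\E\Big[\Big(\int_\Omega h\,dM\Big)^s\Big]=\E\Big[\Big(\int_B(h\circ\phi)\,|\phi'|^{2-\frac{\gamma^2}2(s-1)}dM\Big)^s\Big].$$
Take $h(z)=|z|^{-\gamma^2}|z-w|^{-\gamma^2}$ and $s=p-2$, with $p<m+1$ real. By \eqref{mobius} we get
$$G_p(0,w;\Omega)=G_p(0,w;g_p\one_B),\qquad g_p=|\phi'|^{\frac{\gamma^2}2(m+1-p)}.$$

As $p\uparrow m+1$, we have $g_p\to1$ in $C^1(\bar B)$. Lemma \ref{lem:separate}, applied to $B$, and dominated convergence give $\E[\Xi_p^{g_p}-\Xi_p^1]\to0$. Subtract \eqref{decomp} with $g=1$ from \eqref{decomp} with $g=g_p$, and use Lemma \ref{lem:one}:
\begin{align*}
\ell^4R_{m+1}(0,w;\Omega)-\alpha_0&=\lim_{p\uparrow m+1}\frac{mc_0\big(g_p(0)^{p-2}-1\big)+c_0\big(g_p(w)^{p-2}-1\big)}{m+1-p}\\
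&=\frac{\gamma^2}2(m-1)\,c_0\,\big(m\ln|\phi'(0)|+\ln|\phi'(w)|\big)=\alpha_1\ln|\phi'(0)|.\qedhere
\end{align*}
\end{proof}

\subsection{Behaviour near the boundary}

For $p\in\cS$ with $\sigma<m+1$, the identities \eqref{ward}, \eqref{ward0} and \eqref{defR} give
\begin{equation}\label{final}
\frac{(\xi-1)(\xi-2)}{p-1}\cM(p)=\frac{(m+1)c_0}{m+1-p}\iint_{\partial\cO\times\partial\cO}\mathfrak e\,(\ell/2)^\xi\,dS\,dS+\iint H_p\,R_p(v,w;\cO).
\end{equation}
The first integral is bounded and holomorphic in $\cS$, and it equals $2\cE(\cO)$ at $p=m+1$. We now continue the second one. Call a function \emph{regular} if it is holomorphic in $\cS$ and $O(|p|^5)$ there. Recall that $v=w-\ell e^{i\theta}n_w$, and fix a small $\ell_0>0$.

\subsubsection*{Reduction to the tangent disk}
By \eqref{Rbound}, the region $\ell\geq\ell_0$ gives a regular contribution. So does the region where $\ell<\ell_0$ and $\cos\theta\leq\ell^{1/4}$. Indeed $r\leq C\ell^{5/4}$ there, so for fixed $w$ the integral of $\ell^{-2}r^{-1/10}$ over its part with $\ell\in(\rho/2,\rho]$ is at most $C\rho^{-2}\cdot\rho\cdot\rho^{\frac54\cdot\frac9{10}}=C\rho^{1/8}$. This is summable over dyadic $\rho$.

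There remains the region where $\ell<\ell_0$ and $\cos\theta>\ell^{1/4}$. If $\ell_0$ is small, every such $v$ belongs to $D_w$, and
\begin{equation}\label{cusp}
2\dist(v,\partial D_w)\geq\crad(v,D_w)=2\ell\cos\theta-\ell^2/\varrho\geq\ell\cos\theta\geq\ell^{5/4}.
\end{equation}
We claim that in this region
\begin{equation}\label{compare}
|R_p(v,w;\cO)-R_p(v,w;D_w)|\leq C|p|\,\ell^{-4+1/4},\qquad p\in\cS.
\end{equation}
The polar parts in \eqref{defR} cancel. By \eqref{removal} and analytic continuation, it is enough to bound $\int_{\cO\setminus D_w}a^{-2-\eta}b^{-4}dz$. We have $|(\cO\setminus D_w)\cap B(w,u)|\leq Cu^3$. Hence the points with $|z-w|>2\ell$ contribute at most $C\ell^{-3-\eta}$. By \eqref{amin} and \eqref{cusp}, the other points contribute at most
$$C\ell^{-4}\big(\ell^{1-\eta}+\ell^{3-\frac54(2+\eta)}\big)\leq C\ell^{-4+7/16}.$$
This proves \eqref{compare}.

By \eqref{compare}, \eqref{taylor} and \eqref{Rbound}, we make only a regular error if, in this region, we replace $\cO$ by $D_w$ and $H_p$ by $\kappa(w)\ell^2k_p(\theta)$. Moreover $R_p(v,w;D_w)$ depends only on $p,\ell,\theta,\varrho$, and we denote it by $R_p(\ell,\theta;\varrho)$. Integrating $\kappa$ over $\partial\cO$, we arrive at
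\begin{equation}\label{reduction}
\iint H_p\,R_p(v,w;\cO)=2\pi\chi(\cO)\,U(p)+\text{a regular function},
\end{equation}
where
$$U(p)=\int_0^{\ell_0}u_p(\ell)\frac{d\ell}\ell,\qquad u_p(\ell)=\ell^4\int_{\cos\theta>\ell^{1/4}}k_p(\theta)R_p(\ell,\theta;\varrho)\,d\theta .$$
For $\sigma<m+1$, the integral $U(p)$ converges absolutely by Lemma \ref{lem:fusion}.

\subsubsection*{The pole of $U$}
By scaling, $2^{-\xi}\ell^4R_p(\ell,\theta;\varrho)=(\ell/2)^4R_p(\ell/2,\theta;\varrho/2)$. So $u_p(\ell/2)$ and $2^{-\xi}u_p(\ell)$ differ in only two ways. First, the radius is $\varrho$ in one and $\varrho/2$ in the other. The proof of \eqref{compare}, applied to these two tangent disks, bounds the resulting error by $C|p|^3\ell^{1/4}$. Second, $u_p(\ell/2)$ includes the angles with $(\ell/2)^{1/4}<\cos\theta\leq\ell^{1/4}$. By \eqref{Rbound} for $D_w$ and by \eqref{cusp}, they contribute at most $C|p|^5\ell^{1/4}\ell^{-1/8}$. Thus
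$$|u_p(\ell/2)-2^{-\xi}u_p(\ell)|\leq C|p|^5\ell^{1/8},\qquad p\in\cS.$$
It follows that the right side of the identity
\begin{equation}\label{renewal}
(1-2^{-\xi})\,U(p)=\int_{\ell_0/2}^{\ell_0}u_p(\ell)\frac{d\ell}\ell+\int_0^{\ell_0}\big(u_p(\ell/2)-2^{-\xi}u_p(\ell)\big)\frac{d\ell}\ell
\end{equation}
is regular. By \eqref{rexi}, if $\epsilon$ is small, then $1-2^{-\xi}$ is bounded away from $0$ for $p\in\cS$ with $|y|\geq1$. A zero in $\cS$ has $\Re\xi=0$, hence $y^2\leq C\epsilon$. Then $|\xi|<2\pi/\ln2$, which forces $\xi=0$. So $U$ extends to $\cS$ with at most one pole, a simple one at $m+1$.

At $p=m+1$ the right side of \eqref{renewal} telescopes to $\lim_{\rho\to0}\int_{\rho/2}^\rho u_{m+1}(\ell)\frac{d\ell}\ell$. We have $k_{m+1}(\theta)=\cos2\theta$. By Lemma \ref{lem:disk}, \eqref{cusp} and dominated convergence,
$$\lim_{\ell\to0}u_{m+1}(\ell)=\int_{-\pi/2}^{\pi/2}\cos2\theta\,\big(\alpha_0+\alpha_1\ln(2\cos\theta)\big)d\theta=\alpha_1\int_{-\pi/2}^{\pi/2}\sin^2\theta\,d\theta=\frac{\pi\alpha_1}2 .$$
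In particular the unknown constant $\alpha_0$ drops out. Since $1-2^{-\xi}\sim\frac{\gamma^2}2(m+1)(m+1-p)\ln2$, we get
$$\lim_{p\to m+1}(m+1-p)\,U(p)=\frac{\pi(m-1)^2c_0}{2(m+1)}.$$

Together, \eqref{final} and \eqref{reduction} continue $\cM$ to $\cS$, with growth $O(|y|^2)$ and at most a simple pole at $m+1$. At that point
$$\frac2m\lim_{p\to m+1}(m+1-p)\,\cM(p)=2(m+1)c_0\,\cE(\cO)+\frac{\pi^2(m-1)^2c_0}{m+1}\chi(\cO).$$
Multiplying by $\frac m{2(m+1)}$ completes the proof of Lemma \ref{lem:main}, and hence of Theorem \ref{th2}.\qed

\section{Extensions to other cases}\label{sec:ext}

We now prove Theorem \ref{th3}, by reducing it to Lemma \ref{lem:near}. Let $h=\ln g$, and write $M_K$ for the chaos with covariance $K$. For $v,w\in\cO$, put $\rho=|v-w|$ and $A=\cO\cap B(v,\rho)$. To the pair $P=(f,h)$ we associate
$$G_p^P(v,w)=e^{h(v)+h(w)+\gamma^2K(v,w)}\,\E[W^{p-2}],\qquad W=\int_Ae^{h(z)+\gamma^2K(v,z)+\gamma^2K(w,z)}M_K(dz).$$
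Formula \eqref{girsanov} holds for $M_K$ with the weight $e^{\gamma^2K(z,\cdot)}$. The proof of Lemma \ref{lem:loc} therefore gives
\begin{equation}\label{locgeneral}
\E\Big[\Big(\int_\cO g\,dM_K\Big)^p\Big]=(p-1)\iint_{\cO\times\cO}G_p^P(v,w)\,dv\,dw,\qquad1<\sigma<m.
\end{equation}
We shall use a standard consequence of Kahane's convexity inequality \cite{Kah,review}: if two covariances differ by a bounded function, then the moments of any fixed real order of the corresponding chaos integrals are comparable.

\subsection{Freezing the kernel}

Fix $C_0$ larger than $\|f\|_\infty+\|h\|_\infty$. Take $\rho_0$ so small that $\ln\frac1{|x-x'|}-C_0-\tau$ is a covariance on balls of radius $\rho_0$, and let $\rho<\rho_0$. Call a pair of continuous functions $(f',h')$, on $\bar A\times\bar A$ and $\bar A$, \emph{admissible} if both are bounded by $C_0$ and $\ln\frac1{|x-x'|}+f'-\tau$ is a covariance on $A$. Admissible pairs form a convex set. It contains $P$ and the constant pair $P_v=(f(v,v),h(v))$. Computing the moment of a lognormal variable, we find
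\begin{equation}\label{frozen}
G_p^{P_v}(v,w)=\omega_p(v)\,G_p(v,w;A).
\end{equation}

\begin{lemma}\label{lem:interp}
Let $P_0,P_1$ be admissible, let $P_\lambda=(1-\lambda)P_0+\lambda P_1$ and let $\delta=\|P_1-P_0\|_\infty$. For $1<\sigma<m+1$,
$$|G_p^{P_1}-G_p^{P_0}|\leq\delta\,\Theta,\qquad|G_p^{P_1}+G_p^{P_0}-2G_p^{P_{1/2}}|\leq\delta^2\,\Theta,\qquad\Theta=C|p|^4e^{-\gamma^2\tau y^2/2}\rho^{\xi(\sigma)-2d}.$$
\end{lemma}

\begin{proof}
Remove from each field an independent Gaussian constant of variance $\tau$. This takes out of $\E[W^{p-2}]$ the factor $e^{\gamma^2\tau(p-2)(p-3)/2}$, which does not depend on $\lambda$ and has modulus at most $Ce^{-\gamma^2\tau y^2/2}$. Let $W_\lambda$ be the remaining integral. By Kahane's inequality, \eqref{scaling} and \eqref{basic},
$$\rho^{-\gamma^2}\E[W_\lambda^{\sigma-2}]\leq C\rho^{\xi(\sigma)-2d}.$$

For the moment, replace $A$ by a large compact subset of $A\setminus\{v\}$, and mollify the fields. Realize them as $\sqrt{1-\lambda}X_0+\sqrt\lambda X_1$ with $X_0,X_1$ independent. Let $\pi_\lambda$ be the probability measure obtained by normalizing the measure whose total mass is $W_\lambda$. For a bounded function $\varphi$ of $n$ points, Gaussian integration by parts gives
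$$\frac d{d\lambda}\E\big[W_\lambda^{p-2}\,\pi_\lambda^{\otimes n}(\varphi)\big]=\E\big[W_\lambda^{p-2}\,\pi_\lambda^{\otimes(n+2)}(\tilde\varphi)\big].$$
Here $\tilde\varphi$ is $\varphi$ times a linear combination of values of the two components of $P_1-P_0$ and of their mollifications. The coefficients are polynomials in $p$ of degree at most $2$. In particular $\tilde\varphi$ does not depend on $\lambda$, and $\|\tilde\varphi\|_\infty\leq C_n|p|^2\delta\|\varphi\|_\infty$.

Apply this twice, starting from $n=0$. For $k=1,2$, the $k$-th derivative of $\E[W_\lambda^{p-2}]$ is at most $C(|p|^2\delta)^k\,\E[W_\lambda^{\sigma-2}]$ in modulus. The $k$-th derivative of the deterministic prefactor in $G_p^{P_\lambda}$ is $O(\delta^k\rho^{-\gamma^2})$. Integrating in $\lambda$ bounds the first and second differences. Finally remove the mollification, and then the cutoff. The required uniform integrability follows from the moment bounds for nearby values of $\sigma$.
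\end{proof}

\subsection{Proof of Theorem \ref{th3}}

We reduce $\rho_0$ so that Lemma \ref{lem:near} applies, and so that $f$ and $h$ are $C^2$ on the closed $\rho_0$-neighborhood of $\bar\cO$ in each variable. We distinguish three kinds of pairs in \eqref{locgeneral}.

If $\rho\geq\rho_0$, then the Gaussian constant of variance $\tau$, Kahane's inequality and \eqref{basic} give $|G_p^P(v,w)|\leq Ce^{-\gamma^2\tau y^2/2}$ for $1<\sigma<m+1$.

If $\dist(v,\partial\cO)\leq\rho<\rho_0$, then $|G_p^P-G_p^{P_v}|\leq C\rho\,\Theta$ by Lemma \ref{lem:interp}. For given $\rho$, these points $v$ fill a volume $O(\rho)$.

In the remaining case $A=B(v,\rho)$, and we pair $w$ with $2v-w$. Let $\check P$ be $P$ composed with the reflection $z\mapsto2v-z$. It is admissible, and $G_p^P(v,2v-w)=G_p^{\check P}(v,w)$. By Taylor's formula, $\|P-\check P\|_\infty\leq C\rho$ and $\|\frac12(P+\check P)-P_v\|_\infty\leq C\rho^2$. The two bounds of Lemma \ref{lem:interp} give
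$$\big|G_p^P(v,w)+G_p^P(v,2v-w)-2G_p^{P_v}(v,w)\big|\leq C\rho^2\,\Theta.$$

Combining the three cases with \eqref{frozen}, we obtain
$$\E\Big[\Big(\int_\cO g\,dM_K\Big)^p\Big]=\cN^\omega(p)+\mathcal R(p),\qquad|\mathcal R(p)|\leq C|p|^5e^{-\gamma^2\tau y^2/2}\Big(1+\int_0^{\rho_0}\rho^{\xi(\sigma)-d+1}d\rho\Big).$$
The remainder $\mathcal R$ is holomorphic in the strip $\{\sigma>1,\ \xi(\sigma)>d-2\}$. This strip contains $\ps$, and it lies in $\{\sigma<m+1\}$ because $d\geq2$. Hence $\mathcal R$ contributes $o(t^{-\ps})$ to the inversion formula \eqref{inversion}. Lemma \ref{lem:near} now gives \eqref{general}, with the constants \eqref{defc}.

Clearly $c_0>0$. The expansion just proved applies to $f=0$, $g=1$ and small boxes, so $c_1>0$ by Lemma \ref{lem:sign}.\qed

\begin{thebibliography}{99}

\bibitem{BJ} J. Barral and X. Jin, On exact scaling log-infinitely divisible cascades, \emph{Probab. Theory Related Fields} 160 (2014).

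\bibitem{Ber} N. Berestycki, An elementary approach to Gaussian multiplicative chaos, \emph{Electron. Commun. Probab.} 22 (2017), no.~27.

\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes and V. Vargas, Liouville quantum gravity on the Riemann sphere, \emph{Comm. Math. Phys.} 342 (2016).

\bibitem{HL} Y. Huang and Y. Liu, Bulk/boundary quotients of Gaussian multiplicative chaos measures II: Tail profile of bulk Gaussian multiplicative chaos measures in the exact scale-invariant case, arXiv:2509.17363.

\bibitem{Kah} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem{KRV1} A. Kupiainen, R. Rhodes and V. Vargas, Local conformal structure of Liouville quantum gravity, \emph{Comm. Math. Phys.} 371 (2019).

\bibitem{KRV} A. Kupiainen, R. Rhodes and V. Vargas, Integrability of Liouville theory: proof of the DOZZ formula, \emph{Ann. of Math.} 191 (2020).

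\bibitem{OS1} J. O'Hara and G. Solanes, M\"obius invariant energies and average linking with circles, arXiv:1010.3764.

\bibitem{OS2} J. O'Hara and G. Solanes, Regularized Riesz energies of submanifolds, arXiv:1512.07935.

\bibitem{Remy} G. Remy, The Fyodorov--Bouchaud formula and Liouville conformal field theory, \emph{Duke Math. J.} 169 (2020).

\bibitem{RZ} G. Remy and T. Zhu, The distribution of Gaussian multiplicative chaos on the unit interval, \emph{Ann. Probab.} 48 (2020), 872--915.

\bibitem{review} R. Rhodes and V. Vargas, Gaussian multiplicative chaos and applications: a review, \emph{Probab. Surv.} 11 (2014).

\bibitem{RV} R. Rhodes and V. Vargas, The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient, \emph{Ann. Probab.} 47 (2019), 3082--3107.

\bibitem{Wong} M. D. Wong, Universal tail profile of Gaussian multiplicative chaos, \emph{Probab. Theory Related Fields} 177 (2020), 711--746.

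\bibitem{Wongcrit} M. D. Wong, Tail universality of critical Gaussian multiplicative chaos, arXiv:1912.02755.

\end{thebibliography}

\end{document}
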